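\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\Gr}{\widetilde{Gr}}

\title{Quasiconvex parametric integrands that are not Almgren elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\ge0$ and $n\ge10$ we construct a smooth, even and positive integrand on the $2$-planes of $\R^n$ with two properties. Every flat disc minimizes the energy among the oriented surfaces of genus at most $g$ with the same boundary, and it does so uniformly. Yet some flat disc has more energy than a smooth embedded oriented surface of larger genus spanning its boundary. The case $g=0$ shows that Morrey's quasiconvexity for parametric integrands, also called topological semiellipticity, does not imply Almgren's semiellipticity over $\Z$. The general case shows that the latter cannot be tested on surfaces of bounded genus. We also obtain a measure on the Grassmannian which is a limit of weighted Gaussian images of surfaces spanning a planar circle, but only along sequences whose genus diverges.
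\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an \emph{integrand} on $\R^n$, that is, a continuous and positively $1$-homogeneous function on the cone of simple $2$-vectors. To a Lipschitz map $\varphi$ from a compact oriented surface $\Sigma$ to $\R^n$ we associate the energy
\begin{equation}\label{eq:energy}
E_F(\varphi)=\int_\Sigma F(\partial_1\varphi\wedge\partial_2\varphi).
\end{equation}
The basic hypothesis in the theory of such energies is that flat discs are minimizers for their own boundary. What this hypothesis means depends on the competitors that one admits, and there are two classical choices.

The first is to admit only maps of the disc. This is the parametric form of Morrey's \emph{quasiconvexity} \cite{Mor}, also known as \emph{topological semiellipticity}. It is the condition under which the Plateau problem is solved among discs, see for instance Lytchak and Wenger \cite{LW}. The second is to admit all integral currents, and in particular oriented surfaces of every genus. This is Almgren's \emph{semiellipticity over $\Z$}, which underlies the existence and regularity theory in geometric measure theory, see \cite{Alm}, \cite[Chapter~5]{Fed} and the lecture notes \cite{DR}. Both conditions hold when $F$ has a convex extension to $\bigwedge^2\R^n$, and for positive integrands
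\begin{equation}\label{eq:chain}
\text{convex}\quad\Longrightarrow\quad\text{semielliptic over }\Z\quad\Longrightarrow\quad\text{quasiconvex}.
\end{equation}

The first implication in \eqref{eq:chain} concerns multiplicity. Burago and Ivanov \cite{BI04} proved that it cannot be reversed, and that convexity is equivalent to semiellipticity for chains with real coefficients. Counterparts of these results for multivalued graphs are due to De Rosa, Lei and Young \cite{DLY}, see also \cite{Les}, and graphs with a fixed number of sheets are studied by De Gennaro and De Rosa \cite{DD}.

The second implication concerns topology. It is a two-dimensional matter, since in higher dimension the topology of the domain can be changed at no cost, see White \cite{Whi}. To our knowledge, it has remained open whether it can be reversed. The question is prominent in Finsler geometry. Burago and Ivanov \cite{BI02} proved that the two-dimensional Holmes--Thompson area of a normed space, which need not be convex, is quasiconvex. In \cite{BI12} they list as open the problem of allowing competitors with handles, and a converse to the second implication would solve that problem at once.

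Our main result is that the converse is false, and that it stays false if any fixed number of handles is allowed. We call $F$ \emph{$g$-semielliptic} if all flat discs minimize $E_F$ among the oriented surfaces of genus at most $g$ with the same boundary. We call it \emph{$g$-elliptic} if $F-c|\cdot|$ is $g$-semielliptic for some $c>0$. Precise definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $n\ge10$ and $g\ge0$. There exists a smooth, even, positive and $g$-elliptic integrand $F$ on $\R^n$ which is not semielliptic over $\Z$. More precisely, there are a flat disc $D$ and a smooth, compact, oriented, embedded surface $\Sigma\subset\R^n$ such that $\partial\Sigma=\partial D$ and $E_F(\Sigma)<E_F(D)$.
\end{theorem}

For non-planar curves it is classical that handles may lower the energy, even for the area. Theorem~\ref{thm:main} requires handles to help for a planar curve, although no surface of low genus improves on a flat disc in any plane.

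The integrand depends on $g$, but the surfaces that defeat it all come from a single periodic surface. This gives the following statement about distributions of tangent planes.

\begin{theorem}\label{thm:measure}
Let $n\ge10$ and let $D\subset\R^n$ be a round flat disc of unit area. There is a finite positive measure $\mu$ on the oriented Grassmannian $\Gr(2,n)$ which is a weak-$*$ limit of weighted Gaussian images of fillings of $D$, and such that the genus tends to infinity along every sequence of fillings of $D$ whose weighted Gaussian images converge to $\mu$.
\end{theorem}

The measure of \cite[Theorem~4]{BI04} cannot be approached by surfaces spanning a simple planar curve, whatever their genus. In Theorem~\ref{thm:measure} the approximation is possible with multiplicity one, and the only obstruction is the topology.

Our periodic surface is a graph outside a discrete set, so there is also a consequence for non-parametric integrals. We write $M(A)$ for the vector of all minors of a matrix $A$, including the minor $1$ of order zero. A Sobolev map is called Cartesian if its minors are integrable and its graph, as a current, has no boundary over the domain.

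\begin{corollary}\label{cor:cart}
Let $m\ge8$ and let $B_1\subset\R^2$ be the unit disc. There are a smooth quasiconvex function $\Phi:\R^{m\times2}\to\R$ with $c|M(A)|\le\Phi(A)\le C|M(A)|$ for some $c,C>0$, and Cartesian maps $u^j:B_1\to\R^m$, such that $u^j\to0$ uniformly, $M(Du^j)\rightharpoonup M(0)$ weakly in $L^1$, and
\[
\lim_{j\to\infty}\int_{B_1}\Phi(Du^j)<\int_{B_1}\Phi(0).
\]
\end{corollary}

The construction couples two known examples. The first is the three-wave map of \v Sver\'ak \cite{Sve}, in the complex form discussed in \cite{Mul}. Its tangent planes force three oscillations to have the same frequency, and so they rule out a separation of scales. The second is the double eight map of Mal\'y \cite{Mal} and of Giaquinta, Modica and Sou\v cek \cite{GMS}. It has a point singularity around which it traces a commutator in a figure eight. A handle fills this loop with zero area, whereas a disc does not. We place one such singularity in each period cell of the three waves. A surface with nearly the same tangent planes must then reproduce the periodic pattern at some scale, and at that scale it needs one handle per cell.

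A covering argument turns this local fact into a linear estimate. Covering arguments of this type were used for Gaussian images in \cite[Theorem~4]{BI04} and \cite[Section~3]{DD}, and for gradients in the transition layer estimate of Ball and James \cite{BJ}. The estimate allows us to raise a convex integrand near the horizontal plane without losing $g$-semiellipticity.

\vspace{2ex}

{\bf Structure of the paper.}
Section~\ref{sec:prelim} contains the definitions and some elementary facts. In Section~\ref{sec:surface} we define the periodic surface and the measure $\mu$, and we study the convex cone generated by the tangent planes. In Section~\ref{sec:integrand} we construct the integrand and prove the three results above, assuming a local lower bound for surfaces of bounded genus, Lemma~\ref{lem:local}. That lemma is proved in Section~\ref{sec:local}.

\section{Notation and preliminaries}\label{sec:prelim}

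We write $B(y,r)$ for open discs in $\R^2$ or $\CC$, and $B_r=B(0,r)$. The area of a planar set $A$ is $|A|$, and $t^\pm=\max\{\pm t,0\}$. The letter $C$ denotes absolute constants that may change from line to line.

Let $\Lambda_s\subset\bigwedge^2\R^n$ be the closed cone of simple $2$-vectors, with the Euclidean norm. We identify $\Gr(2,n)$ with the unit vectors of $\Lambda_s$. We write $x=(x_1,x_2)$ for the first two coordinates of $\R^n$, and set
\[
e_{12}=e_1\wedge e_2,\qquad \omega=dx_1\wedge dx_2 .
\]
We regard $2$-covectors as linear functions on $\bigwedge^2\R^n$. For $A\in\R^{(n-2)\times2}$ we let $M(A)=(e_1,Ae_1)\wedge(e_2,Ae_2)$. The vectors $M(A)$ are exactly the elements of $\Lambda_s$ on which $\omega=1$.

\subsection{Fillings}
A \emph{flat disc} $D$ is a closed region bounded by an ellipse in an oriented affine plane. Its unit tangent $2$-vector is denoted by $\tau_D$, and $E_F(D)=F(\tau_D)|D|$.

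\begin{definition}
A \emph{filling} of $D$ is a Lipschitz map $\varphi:\Sigma\to\R^n$, where $\Sigma$ is a compact connected oriented surface and $\varphi$ restricts to an orientation-preserving diffeomorphism $\partial\Sigma\to\partial D$. Its \emph{genus} is the genus of $\Sigma$.
\end{definition}

Any Lipschitz boundary parametrization of degree one reduces to this case after attaching a collar of zero area. We fix a Riemannian metric on $\Sigma$ and put $\xi_\varphi=\partial_1\varphi\wedge\partial_2\varphi$ in positive orthonormal frames. For a Borel set $A\subset\Sigma$ and an integrand $F$ we abbreviate
\[
\int_AF:=\int_AF(\xi_\varphi),
\]
which does not depend on the metric. The \emph{weighted Gaussian image} of $\varphi$ is the measure $\nu_\varphi$ on $\Gr(2,n)$ such that $\int F\,d\nu_\varphi=E_F(\varphi)$ for all integrands $F$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
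\int_\Sigma\xi_\varphi=|D|\,\tau_D .
\end{equation}

We call a filling \emph{smooth} if $\varphi$ is smooth and maps a collar of $\partial\Sigma$ diffeomorphically onto a collar of $\partial D$ in $D$. Given any filling, we may attach a flat annulus, which enlarges $D$, and then mollify in charts away from the new boundary. The differentials stay bounded and converge almost everywhere. Hence $E_F(\varphi)-E_F(D)$ is a limit of the corresponding differences for smooth fillings of the same genus.

\subsection{Anisotropic integrands}
An integrand is \emph{even} if $F(-\xi)=F(\xi)$. It is \emph{positive}, or \emph{smooth}, if its restriction to $\Gr(2,n)$ is.

\begin{definition}
An integrand $F$ is \emph{$g$-semielliptic} if $E_F(\varphi)\ge E_F(D)$ for every flat disc $D$ and every filling $\varphi$ of $D$ of genus at most $g$. It is \emph{quasiconvex} if it is $0$-semielliptic. It is \emph{semielliptic over $\Z$} if every flat disc, taken with multiplicity one, minimizes the energy among the integral currents with the same boundary.
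\end{definition}

By the approximation above, $g$-semiellipticity can be tested on smooth fillings.

\begin{lemma}\label{lem:closure}
The following hold.
\begin{itemize}
\item[(i)] Convex positively $1$-homogeneous functions on $\bigwedge^2\R^n$ are $g$-semielliptic.
\item[(ii)] The class of $g$-semielliptic integrands is closed under sums, averages, finite maxima, and the replacement of $F(\xi)$ by $F(-\xi)$.
\item[(iii)] If $F\ge0$ is $g$-semielliptic on $\R^n$ and $L:\R^{n'}\to\R^n$ is linear, then $F\circ\bigwedge^2L$ is $g$-semielliptic on $\R^{n'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{eq:stokes} and Jensen's inequality. Item (ii) is immediate, the last assertion by reversing the orientations of $\Sigma$ and $D$. For (iii), if $L$ is injective on the plane of $D$, then $L\circ\varphi$ is a filling of $L(D)$. Otherwise the energy of $D$ is zero.
\end{proof}

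\subsection{Surfaces over the horizontal plane}\label{sub:adm}
Let $\varphi$ be a smooth filling of a flat disc $D$ with $\omega(\tau_D)>0$. Extend it by attaching the complement of $D$ in its plane. We call the extended map, still denoted by $\varphi$, an \emph{admissible surface}. This class is invariant under translations and under multiplication by any real $\lambda\neq0$, which multiplies $\xi_\varphi$ by $\lambda^2$.

For an admissible surface, the map $h=x\circ\varphi$ into $\R^2$ is smooth and proper. It has degree one and Jacobian $\omega(\xi_\varphi)$. Let $S\subset\R^2$ be the open set of regular values of $h$ with exactly one preimage. Over $S$ the surface is the positively oriented graph of a smooth map $v:S\to\R^{n-2}$, so that
\begin{equation}\label{eq:graph}
\int_{h^{-1}(A)}F=\int_AF(M(Dv))\,dx\qquad\text{for bounded Borel sets }A\subset S .
\end{equation}
A regular value outside $S$ has $k\ge1$ negative preimages and $k+1\le2k$ positive ones. Sard's theorem and the area formula therefore give, for bounded Borel sets $A\subset\R^2$,
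\begin{equation}\label{eq:degree}
\int_{h^{-1}(A)}\omega=|A|,\qquad |A\setminus S|\le\int_{h^{-1}(A)}\omega^-,\qquad \int_{h^{-1}(\R^2\setminus S)}\omega^+\le2\int_\Sigma\omega^- .
\end{equation}

\section{A periodic surface with one handle per cell}\label{sec:surface}

From now on $n=10$, except in Section~\ref{sub:proofs}. We write $\R^{10}=\R^2\times\CC^3\times\CC$, with coordinates $(x,z_1,z_2,z_3,w)$. We set $x_3=-x_1-x_2$ and read the index $k$ modulo $3$. Then $dx_k\wedge dx_{k+1}=\omega$ for every $k$.

\subsection{The surface and its Gaussian image}
Let $Z_k(x)=-ie^{ix_k}$, so that $dZ_k=e^{ix_k}dx_k$. On the square $Q=[-\pi,\pi]^2$ without its centre, define
\[
W(x)=\begin{cases}
\phantom{-}1+\exp(i\pi x_1/|x_2|)&\text{if }|x_1|\le|x_2|,\\[1ex]
-1-\exp(i\pi x_2/|x_1|)&\text{if }|x_2|\le|x_1|.
\end{cases}
\]
Both expressions vanish on the diagonals, and the values on opposite sides of $Q$ agree. Thus $W$ extends to a $2\pi\Z^2$-periodic map which is locally Lipschitz on $\R^2\setminus2\pi\Z^2$. It takes values in the figure eight
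\[
\mathcal E=\{|w-1|=1\}\cup\{|w+1|=1\},
\]
so $DW$ has rank at most one. On $Q$ the map $W$ is $0$-homogeneous and $|DW(x)|\le C/|x|$.

The group $\pi_1(\mathcal E,0)$ is free on the loops $\alpha(s)=1+e^{i\pi s}$ and $\beta(s)=-1-e^{i\pi s}$, where $s\in[-1,1]$. The Lipschitz loop
\begin{equation}\label{eq:loop}
\gamma(t)=W(\cos t,\sin t),\qquad t\in[-\tfrac\pi4,\tfrac{7\pi}4],
\end{equation}
represents $\beta\alpha^{-1}\beta^{-1}\alpha$. In particular it is not contractible in $\mathcal E$.

Let $u=(Z_1,Z_2,Z_3,W)$. Let $\Omega\subset\R^2$ be the open set of full measure obtained by removing the sides and diagonals of all the cells $p+Q$, $p\in2\pi\Z^2$. The map $u$ is smooth on $\Omega$, and we set
\[
\Xi(x)=M(Du(x)),\qquad x\in\Omega .
\]
Since $DZ$ is bounded and $\det DW=0$, we have $|\Xi(x)|\le C/|x|$ on $Q$. Hence $\Xi\in L^1(Q)$, and we may define a finite positive measure $\mu$ on $\Gr(2,10)$ by
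\begin{equation}\label{eq:mu}
\int F\,d\mu=\frac1{|Q|}\int_QF(\Xi(x))\,dx\qquad\text{for every integrand }F.
\end{equation}

\begin{lemma}\label{lem:fill}
The measure $\mu$ is a weak-$*$ limit of weighted Gaussian images of fillings of a round disc of unit area with tangent $2$-vector $e_{12}$. In particular, the mean of $\Xi$ over $Q$ is $e_{12}$.
\end{lemma}

\begin{proof}
For large $L$, let $V_L$ be the union of the cells $p+Q$ contained in $B_{L-2}$. Let
\[
u_L(x)=\big(1-\operatorname{dist}(x,V_L)\big)^+u(x).
\]
This map vanishes near $\partial B_L$, and its only singularities are the lattice points in $V_L$. Outside $V_L$ we have $|Du_L|\le C$, and $|B_L\setminus V_L|\le CL$.

Remove from $\overline B_L$ the discs $B(p,\frac12)$ centred at these lattice points. Outside the discs $B(p,1)$ let $\varphi_L(x)=(x,u_L(x))$. On the remaining annuli, identifying $\R^2$ with $\CC$, let
\[
\varphi_L(p+re^{it})=\big(y,Z(y),\gamma(t)\big),\qquad y=p+(2r-1)e^{it},\quad \tfrac12\le r\le1 .
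\]
This is a Lipschitz parametrization of the closure of the graph of $u_L$.

To each circle $\partial B(p,\frac12)$ we glue a copy of $(\R^2/2\pi\Z^2)\setminus B_{1/2}$ with reversed orientation, identifying $p+\frac12e^{it}$ with $\frac12e^{it}$. On this copy we set $\varphi_L(x)=(p,Z(p),W(x))$. The two definitions agree on the circle, and $\xi_{\varphi_L}=0$ almost everywhere on the attached torus.

We have obtained a filling of $\overline B_L\times\{0\}$ such that, for every integrand $F$,
\[
E_F(\varphi_L)=|V_L|\int F\,d\mu+O(L).
\]
Rescaling to unit area and letting $L\to\infty$ proves the first claim. The second follows from \eqref{eq:stokes}, taking $F$ linear.
\end{proof}

\subsection{The cone generated by the tangent planes}
Let $\cC\subset\bigwedge^2\R^{10}$ be the closed convex cone generated by $\Xi(\Omega)$, and let
\[
G(\xi)=\operatorname{dist}(\xi,\cC).
\]
The function $G$ is convex and positively $1$-homogeneous. By Lemma~\ref{lem:fill}, $G(e_{12})=0$. Consider the $2$-covectors
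\[
\sigma_k=dz_k\wedge dx_{k+1},\qquad \kappa=d(\operatorname{Re}w)\wedge d(\operatorname{Im}w).
\]
We have $\sigma_k(\Xi(x))=e^{ix_k}$. Since $x_1+x_2+x_3=0$, the relations
\[
|\sigma_k|\le\omega,\qquad dz_k\wedge dx_k=0,\qquad dz_k\wedge dz_{k+1}=\overline{\sigma_{k+2}},\qquad\kappa=0
\]
hold on $\Xi(\Omega)$, and hence on $\cC$. Comparing a $2$-vector with its nearest point in $\cC$, we obtain on all of $\bigwedge^2\R^{10}$
\begin{equation}\label{eq:rel}
\begin{gathered}
\omega^-\le G,\qquad|\sigma_k|\le\omega+CG,\\
|dz_k\wedge dx_k|+|dz_k\wedge dz_{k+1}-\overline{\sigma_{k+2}}|+|\kappa|\le CG .
\end{gathered}
\end{equation}

The simple $2$-vectors close to $\cC$ fall into two separate families.

\begin{lemma}\label{lem:gap}
There is $\delta_0\in(0,1)$ such that every $\xi\in\Lambda_s$ with $G(\xi)<\delta_0\,\omega(\xi)$ satisfies either $|\sigma_1(\xi)|<\frac14\omega(\xi)$ or $|\sigma_1(\xi)|>\frac34\omega(\xi)$.
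\end{lemma}

\begin{proof}
We first observe that, for $f\in\CC^3$,
\begin{equation}\label{eq:system}
f_kf_{k+1}=\overline{f_{k+2}}\ \text{ for all }k\qquad\Longrightarrow\qquad|f_1|=|f_2|=|f_3|\in\{0,1\}.
\end{equation}
Indeed, multiplying the $k$-th equation by $f_{k+2}$ shows that the three moduli are equal, and their common value equals its square.

By homogeneity we may assume that $\xi=M(A)$ and $G(\xi)<1$. On the graph of $A$ we have $dz_k=f_k\,dx_k+r_k\,dx_{k+1}$, where $f_k=\sigma_k(\xi)$ and $r_k=-(dz_k\wedge dx_k)(\xi)$. Therefore
\[
(dz_k\wedge dz_{k+1})(\xi)=f_kf_{k+1}-f_kr_{k+1}+r_kr_{k+1}.
\]
By \eqref{eq:rel} we get $|f_k|\le C$ and $|f_kf_{k+1}-\overline{f_{k+2}}|\le CG(\xi)$. The claim follows from \eqref{eq:system} and the compactness of bounded closed subsets of $\CC^3$.
\end{proof}

In the second family, the phases of the three waves determine the whole plane.

\begin{lemma}\label{lem:exposed}
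Let $y\in\Omega$ and $A\in\R^{8\times2}$. If $M(A)\in\cC$ and $\sigma_k(M(A))=e^{iy_k}$ for $k=1,2,3$, then $A=Du(y)$.
\end{lemma}

\begin{proof}
Since $dz_k\wedge dx_k$ vanishes on $\cC$, we have $dz_k=e^{iy_k}dx_k$ on the graph of $A$. It remains to identify the $w$-component. Let
\[
b_k=(dz_k-dx_k)\wedge dw,\qquad \ell=\sum_{k=1}^2\big(\omega-\operatorname{Re}(e^{-iy_k}\sigma_k)\big).
\]
The function $b_k(\Xi(x))=(e^{ix_k}-1)(dx_k\wedge dw)(\Xi(x))$ is periodic and continuous at $y$. It is also bounded, because $|DW(x)|\le C/|x|$ on $Q$. Moreover,
\[
\ell(\Xi(x))=2-\cos(x_1-y_1)-\cos(x_2-y_2).
\]
Hence for every $\eta>0$ there is $C_\eta$ such that
\[
\big|b_k(\xi)-b_k(\Xi(y))\,\omega(\xi)\big|\le\eta\,\omega(\xi)+C_\eta\,\ell(\xi)
\]
for all $\xi\in\Xi(\Omega)$. This inequality defines a closed convex cone, so it holds on $\cC$. Since $\ell(M(A))=0$ and $\eta$ is arbitrary, $b_k(M(A))=b_k(\Xi(y))$. In other words,
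\[
(e^{iy_k}-1)\,(dx_k\wedge dw)\big(M(A)-\Xi(y)\big)=0,\qquad k=1,2,3 .
\]
The three numbers $e^{iy_k}$ have product $1$, and they are not all equal to $1$ because $y\notin2\pi\Z^2$. So at least two of them differ from $1$. Thus the $w$-components of $A$ and $Du(y)$ agree on two independent vectors.
\end{proof}

\section{An integrand that is elliptic only in bounded genus}\label{sec:integrand}

Throughout this section the genus bound $g$ is fixed.

\subsection{Definition of the candidate integrand}
Given parameters $N,K\ge1$ and $\delta\in(0,\delta_0]$, let
\begin{equation}\label{eq:H}
H(\xi)=\big(|\xi|-N\omega(\xi)\big)^++K\,G(\xi).
\end{equation}
The function $H$ is convex and positively $1$-homogeneous, and $H\ge G$. By Lemma~\ref{lem:gap}, the set $U=\{\xi\in\Lambda_s:H(\xi)<\delta\omega(\xi)\}$ is the disjoint union of the relatively open cones
\[
U_0=U\cap\{|\sigma_1|<\tfrac14\omega\},\qquad U_1=U\cap\{|\sigma_1|>\tfrac34\omega\}.
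\]
We raise $H$ on the first of them only, setting
\begin{equation}\label{eq:F0}
F_0=\begin{cases}\delta\omega&\text{on }U_0,\\ H&\text{on }\Lambda_s\setminus U_0.\end{cases}
\end{equation}
The relative boundary of $U_0$ does not meet $U$, so $H=\delta\omega$ there. Hence $F_0$ is continuous. It is an integrand, and $F_0\ge H\ge0$.

Since $H(e_{12})=0$ and $\sigma_1(e_{12})=0$, we have $e_{12}\in U_0$. On the other hand, $\Xi(x)\in\cC\setminus U_0$ for all $x\in\Omega$. Therefore
\begin{equation}\label{eq:values}
F_0(e_{12})=\delta,\qquad\int F_0\,d\mu=\frac1{|Q|}\int_Q(|\Xi|-N)^+\,dx .
\end{equation}
We will choose first $\delta$, then $N$, and then $K$. The order matters: the second quantity in \eqref{eq:values} can be made smaller than the first because $\delta$ does not depend on $N$.

\subsection{Semiellipticity in genus at most $g$}
Fix once and for all $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$. For an admissible surface $\varphi$, with $h,S,v$ as in Section~\ref{sub:adm}, we define
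\[
I_\varphi(y,r)=\frac1{r^2}\int\psi\Big(\frac{h-y}r\Big)\,\sigma_1(\xi_\varphi).
\]
This is the average of the first phase at scale $r$ around $y$. The following lemma, proved in Section~\ref{sec:local}, is the only place where the genus bound is used.

\begin{lemma}\label{lem:local}
There are an absolute constant $c_0>0$ and a radius $R=R(g)$ with the following property. For every $N\ge1$ there is $K=K(g,N)\ge1$ such that every admissible surface of genus at most $g$ with $|I_\varphi(0,1)|=\frac12$ satisfies
\[
\int_{h^{-1}(B_R)}H\ge c_0 .
\]
\end{lemma}

We now fix the parameters. Let
\begin{equation}\label{eq:delta}
C_g=2+\frac{50\pi R^2}{c_0},\qquad\delta=\min\{\delta_0,C_g^{-1}\}.
\end{equation}
Since $\Xi\in L^1(Q)$, we can choose $N\ge1$ so that the mean of $(|\Xi|-N)^+$ over $Q$ is less than $\delta$. Finally we take $K=K(g,N)$. By \eqref{eq:values},
\begin{equation}\label{eq:violation}
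\int F_0\,d\mu<F_0(e_{12}).
\end{equation}

Let $P=(H-\delta\omega)^+$. This function vanishes on $U$, and it measures the cost of passing from $U_0$ to $U_1$.

\begin{proposition}\label{prop:cover}
Let $\varphi:\Sigma\to\R^{10}$ be a smooth filling of genus at most $g$ of a flat disc $D$ with $\tau_D\in U_0$. Then
\[
\int_{\{\xi_\varphi\in U_1\}}\omega\le C_g\int_\Sigma P .
\]
\end{proposition}

\begin{proof}
We have $\omega(\tau_D)>0$, so $\varphi$ extends to an admissible surface. On the added flat part $\xi_\varphi\in U_0$, so this part contributes to neither side. Let
\[
Y=\{y\in S:M(Dv(y))\in U_1\}.
\]
For $y\in Y$, the function $r\mapsto I_\varphi(y,r)$ is continuous. As $r\to0$ it tends to $\sigma_1(M(Dv(y)))$, whose modulus exceeds $\frac34$.

Let $s=\sigma_1(\tau_D)/\omega(\tau_D)$, so that $|s|<\frac14$. The covector $\sigma_1-s\omega$ vanishes on the flat part. By the first identity in \eqref{eq:degree},
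\[
|I_\varphi(y,r)-s|\le\frac{\|\psi\|_\infty}{r^2}\int_\Sigma|\sigma_1-s\omega| .
\]
Hence each $y\in Y$ has a radius $r=r(y)$ with $|I_\varphi(y,r)|=\frac12$, and these radii are bounded.

We apply Lemma~\ref{lem:local} to the surface $r^{-1}(\varphi-(y,0))$. Using \eqref{eq:degree} and \eqref{eq:delta}, we find
\[
\int_{h^{-1}(B(y,Rr))}P\ge\int_{h^{-1}(B(y,Rr))}(H-\delta\omega)\ge(c_0-\delta\pi R^2)r^2\ge\frac{c_0}2r^2 .
\]
By Vitali's covering lemma, there are disjoint discs $B(y_i,Rr(y_i))$ whose fivefold enlargements cover $Y$. Consequently
\[
|Y|\le25\pi R^2\sum_ir(y_i)^2\le\frac{50\pi R^2}{c_0}\int_\Sigma P .
\]
Where $\omega<0$ we have $\omega^-\le G\le H\le P$. By \eqref{eq:graph} and \eqref{eq:degree} we conclude that
\[
\int_{\{\xi_\varphi\in U_1\}}\omega\le|Y|+2\int_\Sigma\omega^-\le C_g\int_\Sigma P. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:semi}
The integrand $F_0$ is $g$-semielliptic.
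\end{proposition}

\begin{proof}
Let $\varphi$ be a smooth filling of $D$ of genus at most $g$. If $\tau_D\notin U_0$, then Lemma~\ref{lem:closure}(i) gives
\[
E_{F_0}(\varphi)\ge E_H(\varphi)\ge E_H(D)=E_{F_0}(D).
\]
Suppose that $\tau_D\in U_0$. Then $E_{F_0}(D)=\int_\Sigma\delta\omega$ by \eqref{eq:stokes}. The function $F_0-\delta\omega$ vanishes on $U_0$, equals $P$ outside $U$, and is at least $-\delta\omega$ on $U_1$. Proposition~\ref{prop:cover} and \eqref{eq:delta} yield
\[
E_{F_0}(\varphi)-E_{F_0}(D)\ge\int_\Sigma P-\delta\int_{\{\xi_\varphi\in U_1\}}\omega\ge(1-\delta C_g)\int_\Sigma P\ge0. \qedhere
\]
\end{proof}

\subsection{Proof of the main results}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We modify $F_0$ in such a way that $g$-semiellipticity and the strict inequality \eqref{eq:violation} are preserved.

\noindent\textit{Step 1: We make the integrand even.}
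For $t>0$ let
\[
F_1(\xi)=\max\{F_0(\xi)+t\omega(\xi),\ F_0(-\xi)-t\omega(\xi)\}.
\]
This integrand is even and nonnegative. It is $g$-semielliptic by Proposition~\ref{prop:semi} and Lemma~\ref{lem:closure}. We have $F_1(e_{12})-t\ge F_0(e_{12})$. Since $\omega(\Xi)=1$, dominated convergence gives
\[
\int F_1\,d\mu-t=\frac1{|Q|}\int_Q\max\{F_0(\Xi),F_0(-\Xi)-2t\}\,dx\longrightarrow\int F_0\,d\mu\qquad\text{as }t\to\infty .
\]
By \eqref{eq:violation} we may fix $t$ such that $\int F_1\,d\mu<F_1(e_{12})$.

\noindent\textit{Step 2: We make it smooth and $g$-elliptic on $\R^n$.}
Regard $\R^{10}$ as a subspace of $\R^n$, and $\mu$ as a measure on $\Gr(2,n)$. Extend $F_1$ by composing it with the orthogonal projection onto $\R^{10}$, as in Lemma~\ref{lem:closure}(iii). Given $\varepsilon>0$ and a smooth probability density $\chi$ on $SO(n)$, set
\[
F(\xi)=\varepsilon|\xi|+\int_{SO(n)}\chi(O)\,F_1\big((\textstyle\bigwedge^2O)\xi\big)\,dO .
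\]
Then $F$ is even and positive, and it is $g$-elliptic by Lemma~\ref{lem:closure}. It is smooth because $SO(n)$ acts transitively on $\Gr(2,n)$. If $\varepsilon$ is small and $\chi$ is concentrated near the identity, then $F$ is uniformly close to $F_1$ on $\Gr(2,n)$. Since $\mu$ is finite, we can thus arrange that
\begin{equation}\label{eq:final}
\int F\,d\mu<F(e_{12}).
\end{equation}

\noindent\textit{Step 3: We find the competitor.}
By \eqref{eq:final} and Lemma~\ref{lem:fill}, some filling $\varphi$ of a flat disc $D$ satisfies $E_F(\varphi)<E_F(D)$. As explained in Section~\ref{sec:prelim}, we may take it smooth. Since $n\ge5$, Whitney's theorem allows us to approximate $\varphi$ in $C^1$ by embeddings that agree with it near the boundary. The image of a sufficiently close embedding is the required surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
After a rigid motion we may assume that $\tau_D=e_{12}$. The measure $\mu$ in \eqref{eq:mu} is a limit of weighted Gaussian images of fillings of $D$ by Lemma~\ref{lem:fill}. Suppose that $\nu_{\varphi^j}\rightharpoonup\mu$ for fillings $\varphi^j$ of $D$, infinitely many of which have genus at most $g$. Let $F$ be the integrand constructed above for this $g$. Then $\int F\,d\mu=\lim_jE_F(\varphi^j)\ge F(e_{12})$, which contradicts \eqref{eq:final}.
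\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cart}]
Take $F$ as above with $g=0$ and $n=m+2$, and let $\Phi(A)=F(M(A))$. This function is smooth and has the stated growth. It is quasiconvex because the graph of a Lipschitz map on a disc with affine boundary values is a filling of genus zero.

Let $u^j(x)=j^{-1}u(jx)$, completed by $m-8$ zero components. These maps belong to $W^{1,p}(B_1)$ for $p<2$ and tend to zero uniformly. They are Cartesian: the graph of $u$ is locally the current carried by the surfaces $\varphi_L$ of Lemma~\ref{lem:fill}, because the attached tori have zero area. The periodic functions $M(Du^j)=\Xi(j\,\cdot)$ converge weakly in $L^1$ to their mean $e_{12}=M(0)$. Similarly $\int_{B_1}\Phi(Du^j)\to|B_1|\int F\,d\mu$, and we conclude by \eqref{eq:final}.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}
The surface $\Sigma$ in Theorem~\ref{thm:main} does not retract onto $\partial D$, since $\partial D$ is null-homologous in $\Sigma$. Hence $F$ also fails the version of Almgren's condition in which the competitors are rectifiable sets that do not retract onto the boundary, for which see \cite{DR}.
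\end{remark}

\begin{remark}
The classes of $g$-semielliptic integrands decrease with $g$, and Theorem~\ref{thm:main} shows that infinitely many of the inclusions are strict. We do not prove that each of them is strict, and we do not treat the dimensions $4\le n\le9$. Nor does the theorem decide whether the Holmes--Thompson area is semielliptic over $\Z$. It shows that this property cannot be deduced from the minimality of flat discs in bounded genus alone.
\end{remark}

\section{A local lower bound in bounded genus: Proof of Lemma~\ref{lem:local}}\label{sec:local}

We first show that a surface which follows the graph of $u$ around a lattice point has a handle there.

\begin{lemma}\label{lem:handle}
There is an absolute constant $c_1>0$ with the following property. Let $\varphi$ be an admissible surface, let $T\subset S\cap\Omega\cap B_1$ be a Borel set, and let $J=h^{-1}(B_1\setminus T)$. Assume that
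\begin{equation}\label{eq:handle}
|Dv-Du|\le c_1\ \text{ on }T,\qquad\int_J|\xi_\varphi|\le c_1,\qquad\int_{h^{-1}(B_1)}|\kappa|\le c_1 .
\end{equation}
Then $h^{-1}(B_1)$ contains a compact connected subsurface of positive genus.
\end{lemma}

\begin{proof}
We assume that $c_1\le\frac1{10}$, and we write $w$ for $w\circ\varphi$.

\noindent\textit{Step 1: We choose a slice.}
If $t\in(\frac12,1)$ is a regular value of $|h|$, then $\Sigma_t=\{|h|\le t\}$ is a compact surface. Its oriented boundary $\Gamma_t$ is a finite union of circles. Since $|x|$ is a $1$-Lipschitz function on $\R^{10}$, the coarea formula gives
\[
\int_{1/2}^1\Big(\int_{\Gamma_t\cap J}|d\varphi|\Big)dt\le\int_J|\xi_\varphi|\le c_1 .
\]
We fix a regular value $t$ for which the inner integral, which is the length of $\varphi$ on $\Gamma_t\cap J$, is at most $2c_1$.

Write $h=te^{i\vartheta}$ on $\Gamma_t$. The map $h$ is injective on $\Gamma_t\setminus J$, and $\int_{\Gamma_t\cap J}|d\vartheta|\le4c_1$. Hence
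\[
\int_{\Gamma_t}|d\vartheta|\le2\pi+4c_1<4\pi .
\]
The degrees of $e^{i\vartheta}$ on the components of $\Gamma_t$ add up to $\deg h=1$. It follows that one component $\Gamma$ has degree one, and that $\int_{\Gamma_t\setminus\Gamma}|d\vartheta|\le4c_1$.

\noindent\textit{Step 2: We describe $w$ on the slice.}
Recall that $W(te^{i\vartheta})=\gamma(\vartheta)$. By \eqref{eq:handle}, on $\Gamma_t\setminus J$ we have $|d(w-\gamma(\vartheta))|\le c_1|d\vartheta|$. On $\Gamma_t\cap J$ we estimate $dw$ and $d\gamma(\vartheta)$ separately. This gives
\[
\int_{\Gamma_t}\big|d(w-\gamma(\vartheta))\big|\le Cc_1,\qquad\text{and therefore}\qquad\int_{\Gamma_t\setminus\Gamma}|dw|\le Cc_1 .
\]
We fix $c_1$ so that both bounds are at most $\frac1{10}$. Then there is $w_0\in\CC$ such that
\begin{equation}\label{eq:close}
|w-w_0-\gamma(\vartheta)|\le\tfrac1{10}\qquad\text{on }\Gamma .
\end{equation}
The image under $w$ of each other component of $\Gamma_t$ lies in a closed disc whose radius is the length of that curve. These discs have total area at most $\pi/100$.

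\noindent\textit{Step 3: We find the handle.}
By the area formula and \eqref{eq:handle}, $|w(\Sigma_t)|\le\frac1{10}$. Since $\frac1{10}+\frac\pi{100}<\frac\pi4$, there are points $q_\pm\in B(w_0\pm1,\frac12)$ which lie neither in $w(\Sigma_t)$ nor in the discs of Step~2. Thus $w$ maps $\Sigma_t$ into $X=\CC\setminus\{q_+,q_-\}$, and its restriction to each component of $\Gamma_t\setminus\Gamma$ is contractible in $X$.

The points $q_\pm$ are at distance at least $\frac12$ from $w_0+\mathcal E$, one inside each circle. The inclusion of $w_0+\mathcal E$ in $X$ is therefore a homotopy equivalence. By \eqref{eq:close}, and since $e^{i\vartheta}$ has degree one on $\Gamma$, the loop $w|_\Gamma$ is freely homotopic in $X$ to $w_0+\gamma$. By \eqref{eq:loop}, it is not contractible.

Let $\Sigma'$ be the component of $\Sigma_t$ that contains $\Gamma$. If $\Sigma'$ had genus zero, capping its other boundary circles would give a disc bounded by $\Gamma$, and $w$ would extend to a map of this disc into $X$. This is impossible, so $\Sigma'$ has positive genus.
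\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The function $\lambda\mapsto\int\psi(x)e^{i\lambda x_1}dx$ is continuous, equals $1$ at the origin and vanishes at infinity. So there are absolute constants $0<\lambda_-\le1\le\lambda_+$ such that, for real $\lambda$,
\begin{equation}\label{eq:freq}
\Big|\int\psi(x)e^{i\lambda x_1}dx\Big|=\frac12\qquad\Longrightarrow\qquad\lambda_-\le|\lambda|\le\lambda_+ .
\end{equation}
We set
\[
c_0=\frac{c_1}{2\lambda_+^2},\qquad R=\frac{16\pi(g+1)}{\lambda_-},\qquad B=B_{R/8}\supset B_1 .
\]
Fix $N\ge1$, and suppose that no $K$ has the required property. Then there are admissible surfaces $\varphi^j$ of genus at most $g$ such that
\begin{equation}\label{eq:contra}
|I_{\varphi^j}(0,1)|=\frac12,\qquad\int_{(h^j)^{-1}(B_R)}(|\cdot|-N\omega)^+\le c_0,\qquad\int_{(h^j)^{-1}(B_R)}G\le\frac{c_0}j .
\end{equation}
Here $h^j,S^j,v^j$ are associated with $\varphi^j$ as in Section~\ref{sub:adm}. Define measures on $\R^2$ by
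\[
m^j(A)=\int_{(h^j)^{-1}(A\cap B_R)}G .
\]
Their total masses tend to zero. By \eqref{eq:graph}, \eqref{eq:degree} and \eqref{eq:rel},
\begin{equation}\label{eq:small}
|B_R\setminus S^j|\to0,\qquad\int_{B_R\cap S^j}G(M(Dv^j))\,dx\to0 .
\end{equation}

\noindent\textit{Step 1: We replace the $z$-components by Lipschitz functions.}
For a regular value $y$ of $h^j$ let
\[
\bar z^j_k(y)=\sum_{q\in(h^j)^{-1}(y)}\operatorname{sign}\omega(\xi_{\varphi^j}(q))\;z_k(\varphi^j(q)).
\]
This function is locally integrable by the area formula. On $S^j$ it coincides with the $z_k$-component of $v^j$. For $\zeta\in C_c^\infty(\R^2)$, the area formula and Stokes' theorem give
\[
\int_{\R^2}\bar z^j_k\,\partial_1\zeta\,dx=\int(\varphi^j)^*(z_k\,d\zeta\wedge dx_2)=-\int(\varphi^j)^*(\zeta\,dz_k\wedge dx_2),
\]
and there is an analogous identity for $\partial_2\zeta$. The covectors $dz_k\wedge dx_1$ and $dz_k\wedge dx_2$ are linear combinations of $\sigma_k$ and $dz_k\wedge dx_k$. By \eqref{eq:rel} and \eqref{eq:degree}, $\bar z^j$ therefore belongs to $BV(B_R;\CC^3)$, and
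\[
|D\bar z^j|(A)\le C\big(|A|+m^j(A)\big)\qquad\text{for Borel sets }A\subset B_R .
\]

Let $A^j$ be the set of $y\in B\cap S^j$ such that $m^j(B(y,r))\le r^2$ for all $r>0$. By the weak type maximal inequality and \eqref{eq:small}, $|B\setminus A^j|\to0$. We use the following standard estimate, see the proof of \cite[Theorem~5.34]{AFP}: if $y,y'$ are Lebesgue points of a $BV$ function $f$ of two variables, then
\[
|f(y)-f(y')|\le C|y-y'|\sup_{0<r\le2|y-y'|}\frac{|Df|(B(y,r))+|Df|(B(y',r))}{r^2}.
\]
For $y,y'\in B$ all these discs lie in $B_R$. Hence $\bar z^j$ is $C$-Lipschitz on $A^j$. Let $\tilde z^j:B\to\CC^3$ be a $C$-Lipschitz extension of $\bar z^j|_{A^j}$, and write
\[
d\tilde z^j_k=f^j_k\,dx_k+r^j_k\,dx_{k+1}.
\]
Almost everywhere on $A^j$, the differential of $\tilde z^j$ is the $z$-component of $Dv^j$. In particular $f^j_k=\sigma_k(M(Dv^j))$ there. By \eqref{eq:rel} and \eqref{eq:small}, the uniformly bounded functions
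\begin{equation}\label{eq:errors}
r^j_k,\qquad(|f^j_k|-1)^+,\qquad(d\tilde z^j_k\wedge d\tilde z^j_{k+1})(e_{12})-\overline{f^j_{k+2}}
\end{equation}
tend to zero in $L^1(B)$. Moreover, \eqref{eq:rel} and \eqref{eq:degree} give
\begin{equation}\label{eq:avg}
\Big|I_{\varphi^j}(0,1)-\int_B\psi f^j_1\,dx\Big|\le C\big(|B\setminus A^j|+m^j(B)\big)\to0 .
\end{equation}

\noindent\textit{Step 2: We show that the limit consists of three waves with a common frequency.}
After subtracting constants and passing to a subsequence, $\tilde z^j$ converges weakly-$*$ in $W^{1,\infty}(B)$ to a map $\tilde z$. Let $f_k$ be the weak-$*$ limit of $f^j_k$. By \eqref{eq:errors} and the weak continuity of Jacobian determinants,
\[
d\tilde z_k=f_k\,dx_k,\qquad f_kf_{k+1}=\overline{f_{k+2}}\qquad\text{a.e. in }B .
\]
The first identity shows that $f_k$ is a function of $x_k$ alone. By \eqref{eq:system}, the three functions $|f_k|$ coincide and take values in $\{0,1\}$. Their common value depends only on $x_1$ and also only on $x_2$, so it is constant. By \eqref{eq:contra} and \eqref{eq:avg} we have $|\int\psi f_1|=\frac12$. Hence $|f_k|=1$ and $f_1f_2f_3=1$.

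On any small rectangle in $B$ we have $f_1(s)f_2(t)=\overline{f_3(-s-t)}$ for almost every $(s,t)$. Integrating against a test function $\zeta(t)$ with $\int\zeta f_2\neq0$ shows that $f_1$ is smooth. By symmetry, so are $f_2$ and $f_3$. Differentiating $f_1f_2f_3=1$, we obtain
\[
\frac{f_1'}{f_1}(x_1)=\frac{f_2'}{f_2}(x_2)=\frac{f_3'}{f_3}(x_3)\qquad\text{in }B .
\]
These quotients are therefore equal to one constant, which is purely imaginary because $|f_k|=1$. So there are $\lambda\in\R$ and $a\in\R^2$ such that
\[
f_k(x)=e^{i(\lambda x_k+a_k)},\qquad k=1,2,3,
\]
where $a_3=-a_1-a_2$. By \eqref{eq:freq}, $\lambda_-\le|\lambda|\le\lambda_+$. Finally, \eqref{eq:errors} implies that $\limsup_j\int_B|f^j_k|^2\le|B|=\int_B|f_k|^2$. Hence $f^j_k\to f_k$ strongly in $L^2(B)$.

\noindent\textit{Step 3: We show that the full gradient converges in measure.}
We replace $\varphi^j$ by $\lambda\varphi^j+(a,0)$ and keep the same notation. This does not change the genus or the oriented tangent planes, and it multiplies the integrals in \eqref{eq:contra} by $\lambda^2$. The disc $B$ becomes $B'=B(a,|\lambda|R/8)$, whose radius is at least $2\pi(g+1)$. We now have $|B'\setminus S^j|\to0$ and
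\begin{equation}\label{eq:rescaled}
\int_{(h^j)^{-1}(B')}(|\cdot|-N\omega)^+\le\frac{c_1}2,\qquad\int_{(h^j)^{-1}(B')}G\to0 .
\end{equation}
Furthermore, $\Delta(x,Dv^j(x))\to0$ in measure on $B'$, where
\[
\Delta(x,A)=G(M(A))+\sum_{k=1}^3\big|\sigma_k(M(A))-e^{ix_k}\big| .
\]

Fix a compact set $\Theta\subset\Omega\cap B'$ and numbers $L,\eta>0$. By Lemma~\ref{lem:exposed}, the continuous function $\Delta$ is bounded below by a positive constant on the compact set
\[
\{(x,A):x\in\Theta,\ |A|\le L,\ |A-Du(x)|\ge\eta\}.
\]
Hence the set of $x\in\Theta\cap S^j$ where $|Dv^j|\le L$ and $|Dv^j-Du|\ge\eta$ has measure tending to zero. On the other hand, \eqref{eq:graph} and \eqref{eq:rescaled} give
\[
\big|\{x\in B'\cap S^j:|Dv^j|>L\}\big|\le\frac{N|B'|+c_1}L .
\]
Letting $L\to\infty$ and $|B'\setminus\Theta|\to0$, we conclude that $Dv^j\to Du$ in measure on $B'$. Thus there are Borel sets $T^j\subset S^j\cap\Omega\cap B'$ such that
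\begin{equation}\label{eq:T}
|B'\setminus T^j|\to0,\qquad|Dv^j-Du|\le c_1\ \text{ on }T^j .
\end{equation}

\noindent\textit{Step 4: We count the handles.}
Since $|\xi|\le(|\xi|-N\omega(\xi))^++N\omega(\xi)$, we deduce from \eqref{eq:degree}, \eqref{eq:rescaled} and \eqref{eq:T} that, for large $j$,
\[
\int_{(h^j)^{-1}(B'\setminus T^j)}|\xi_{\varphi^j}|\le\frac{c_1}2+N|B'\setminus T^j|\le c_1 .
\]
By \eqref{eq:rel} and \eqref{eq:rescaled}, we also have $\int_{(h^j)^{-1}(B')}|\kappa|\le c_1$ for large $j$.

The disc $B'$ contains $g+1$ disjoint discs $B(p,1)$ with $p\in2\pi\Z^2$. Since $u$ is periodic, Lemma~\ref{lem:handle} applies to each of them after a translation. So the domain of $\varphi^j$ contains $g+1$ disjoint subsurfaces of positive genus. Its intersection form then has rank at least $2g+2$, which is impossible for a surface of genus at most $g$. This contradiction proves the lemma.
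\end{proof}

\end{document}
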